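\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\begin{center}
{\bf\Large Canonical double covers of vertex-transitive\\[1mm] graphs of odd order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph $X$ is stable if $\Aut(X\times K_2)\cong\Aut(X)\times\ZZ_2$. Fernandez and Hujdurovi\'c proved that a connected circulant of odd order is stable whenever no two of its vertices have the same neighbours. We determine the odd orders $n$ for which their theorem holds for all vertex-transitive graphs. They are the integers with no divisor of the form $p^2r$, or $pr$ with $r\mid p-1$, or $(2^k+1)r$ with $r\mid 2^k-1$, where $p$ and $r$ are primes. For arbitrary odd orders, we extend their theorem to all Cayley graphs whose connection set is closed under conjugation.
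\end{abstract}

\section{Introduction}

Throughout, groups are finite, and graphs are finite and undirected, without loops or multiple edges. The {\em canonical double cover} of a graph $X$ is the graph $B(X)=X\times K_2$. Its vertex set is $V(X)\times\ZZ_2$, and $(x,0)$ is joined to $(y,1)$ whenever $x\sim y$ in $X$. Following Maru\v si\v c, Scapellato and Zagaglia Salvi \cite{MSS}, we call $X$ {\em stable} if $\Aut(B(X))$ is no larger than its obvious subgroup $\Aut(X)\times\ZZ_2$, and {\em unstable} otherwise. A graph is {\em irreducible} if no two of its vertices have the same neighbourhood. Disconnected graphs and reducible graphs are unstable for trivial reasons. A connected regular graph of odd order $n>1$ is never bipartite, so bipartite graphs will not concern us.

Fernandez and Hujdurovi\'c \cite{FH} proved that every connected irreducible circulant of odd order is stable, as Qin, Xia and Zhou \cite{QXZ} had conjectured. Morris \cite{Morris} extended this to Cayley graphs on abelian groups of odd order. His paper also records an example of Hujdurovi\'c and Mitrovi\'c, which shows that the statement fails for the nonabelian group of order $21$. Hujdurovi\'c, Mitrovi\'c and Morris \cite[Corollary~5.8]{HMM} found all orders for which every connected irreducible non-bipartite circulant is stable, and Bychawski \cite{By} classified the unstable circulants of square-free order. Other recent work treats digraphs \cite{RWX}, or replaces $K_2$ by another bipartite graph \cite{Wang,WG}.

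The corresponding question for vertex-transitive graphs was raised in \cite[Problem~5.7]{DMS}. Our main result says exactly for which orders the theorem of \cite{FH} remains true when ``circulant'' is replaced by ``vertex-transitive graph''.

\begin{theorem}\label{thm:main}
Let $n$ be an odd positive integer. Every connected irreducible vertex-transitive graph of order $n$ is stable if and only if $n$ has no divisor of any of the following forms, where $p$ and $r$ are primes, not necessarily distinct:
\begin{enumerate}[(i)]
\itemsep=0pt
\item $p^2r$;
\item $pr$, where $r$ divides $p-1$;
\item $(2^k+1)r$, where $k\ge2$ and $r$ divides $2^k-1$.
\end{enumerate}
\end{theorem}

For the remaining odd orders some further hypothesis is needed. The next theorem gives one that applies to all odd orders. It contains the theorems of \cite{FH} and \cite[Theorem~1.1]{Morris}.

\begin{theorem}\label{thm:central}
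Let $X$ be a connected irreducible graph, and let $G\le\Aut(X)$ be a vertex-transitive group of odd order. If the adjacency matrix of $X$ commutes with the matrix of every orbital of $G$, then $X$ is stable. In particular, $X$ is stable if the permutation character of $G$ is multiplicity-free, or if $X=\Cay(G,S)$ with $S$ a union of conjugacy classes.
\end{theorem}

The short proof of Theorem~\ref{thm:central} is a matrix form of the counting argument modulo $2$ in \cite{Morris}. The proof of Theorem~\ref{thm:main} is different. We show that the involution exchanging the two sides of $B(X)$ centralises a generalised Fitting subgroup. This depends on the classification of finite simple groups, through Lemmas~\ref{lem:list} and~\ref{lem:sylow}.

\begin{remark}
The odd integers below $100$ that are excluded in Theorem~\ref{thm:main} are
$$15,\ 21,\ 27,\ 39,\ 45,\ 51,\ 55,\ 57,\ 63,\ 75,\ 81,\ 85,\ 93,\ 99.$$
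Every group of order $15$, $51$ or $85$ is cyclic, so the counterexamples of these orders are not Cayley graphs. The positive part of the theorem also concerns graphs that are not Cayley graphs, such as the Kneser graph $K(7,3)$ of order $35$ and the line graph of $K_{14}$ of order $91$. Indeed, for the orders in question all Cayley graphs are already covered by \cite{Morris}.
\end{remark}

\section{Preliminaries}

For a graph $X$, put $V_i=V(X)\times\{i\}$ and define $\tau\in\Aut(B(X))$ by $\tau(x,i)=(x,i+1)$. Let $\Gamma$ be the group of automorphisms of $B(X)$ that preserve $V_0$. Its elements are the pairs $(\alpha,\beta)$ of permutations of $V(X)$ such that $x\sim y$ if and only if $\alpha(x)\sim\beta(y)$. We identify $\Aut(X)$ with the group of pairs $(\alpha,\alpha)$. If $X$ is irreducible, then $\Gamma$ acts faithfully on each of $V_0$ and $V_1$.

\begin{lemma}[{\cite[Lemma~2.2]{FH}, \cite[Theorem~3.2]{LMS}}]\label{lem:tau}
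A connected non-bipartite graph is stable if and only if $\tau$ centralises $\Gamma$, that is, $\alpha=\beta$ for all $(\alpha,\beta)\in\Gamma$.
\end{lemma}

We often use two elementary facts. The length of an orbit of a subnormal subgroup of a transitive group divides the degree. An involution that commutes with a transitive group on a set of odd size fixes one point, and hence fixes every point.

Call an odd square-free integer {\em admissible} if it has no divisor of form (ii) or (iii) in Theorem~\ref{thm:main}. {\em In the lemmas of this paper, $n$ denotes an admissible integer.} It has the following properties.
\begin{enumerate}[(N1)]
\itemsep=0pt
\item We have $\gcd(n,\varphi(n))=1$. So every group of order dividing $n$ is cyclic, and its automorphism group has order prime to $n$.
\item If $2^k+1$ divides $n$, then $\gcd(n,2^k-1)=1$. In particular, $15\nmid n$.
\item If $x\ge2$ and $3\nmid x$, then $x^4+x^2+1$ does not divide $n$.
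\end{enumerate}
For (N3), note that $x^4+x^2+1$ is larger than $3$ and is divisible by $3$ but not by $9$. All its other prime divisors are congruent to $1$ modulo $3$.

The next lemma is the odd-degree part of the classification by Li and Seress \cite{LiS} of the primitive groups of square-free degree. It can also be read off from the lists of primitive groups of odd degree in \cite{Kantor,LS}, with \cite{Atlas} for the sporadic groups. We regard $A_5$, $A_6$ and $A_8$ as $\PSL_2(4)$, $\PSL_2(9)$ and $\PSL_4(2)$.

\begin{lemma}\label{lem:list}
Suppose that a primitive group of odd square-free degree $m$ has nonabelian simple socle $T$, and let $M$ be a point stabiliser in $T$. Then one of the following holds.
\begin{enumerate}[(a)]
\itemsep=0pt
\item $T=A_c$ with $c=7$ or $c\ge9$. Either $m=15$, or $M$ is the stabiliser of a subset of size less than $c/2$ or of a partition into parts of equal size.
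\item $T$ is $M_{11}$ $(m=11,55,165)$, $M_{22}$ $(m=77,231)$, $M_{23}$ $(m=23,253,1771)$, $M_{24}$ $(m=759,1771,3795)$ or $J_1$ $(m=1045,1463)$.
\item $T$ is of Lie type in characteristic $2$ and $M$ is parabolic.
\item $T=\PSL_d(q)$ with $q$ odd, and either $d=2$ or $M$ is parabolic.
\end{enumerate}
\end{lemma}

Every simple group with a proper subgroup of index dividing $n$ appears here, since we may pass to a maximal subgroup. If $m$ divides $n$, then $m\ne15$, and the only pairs $(T,m)$ left in (b) are $(M_{11},11)$, $(M_{22},77)$, $(M_{23},23)$ and $(J_1,1463)$.

\begin{lemma}[{\cite{Kon}}]\label{lem:sylow}
Let $S$ be a Sylow $2$-subgroup of a simple group $T$.
\begin{enumerate}[(a)]
\itemsep=0pt
\item $N_T(S)=S$ if $T$ is $A_c$ with $c\ge6$, $M_{11}$, $M_{22}$, $M_{23}$, or $\PSL_2(q)$ with $q\equiv\pm1\pmod 8$.
\item $N_T(S)\cong A_4$ if $T=\PSL_2(q)$ with $q\equiv\pm3\pmod8$.
\item If $T=\PSL_d(q)$ with $d\ge3$ and $q$ odd, then every prime divisor of $|N_T(S):S|$ divides $q-1$.
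\end{enumerate}
\end{lemma}

For groups of Lie type over $\FF_q$, we write $\ell$ for the characteristic, and we refer to \cite{Carter} for standard facts and order formulae. As usual, $O^{\ell'}(H)$ is the subgroup generated by the $\ell$-elements of $H$. The following lemma is well known; we include its short proof.

\begin{lemma}\label{lem:over}
Let $K$ be a simple group of Lie type or a group $\SL_d(q)$, and let $H<K$ be a proper subgroup of index prime to $\ell$. Then $P=N_K(H)$ is a proper parabolic subgroup, $O^{\ell'}(P)\le H$, and $P/O^{\ell'}(P)$ is abelian.
\end{lemma}
\begin{proof}
Let $U\le H$ be a Sylow $\ell$-subgroup of $K$, and let $UD$ be its normaliser, where $D$ is a Cartan subgroup. By the Bruhat decomposition, each conjugate $U^h$ with $h\in H$ equals $U^{wu}$, where $w$ normalises $D$ and $u\in U$. Hence $H_0=O^{\ell'}(H)$ is generated by $U$ and some of the groups $U^w$, and so it is normalised by $D$. Thus $P=H_0D$ is parabolic and $O^{\ell'}(P)=H_0$. The Frattini argument gives $N_K(H_0)=P$. Since $P/H_0$ is abelian, $N_K(H)=P$. Finally $P\ne K$, because $O^{\ell'}(K)=K$.
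\end{proof}

We write $\binom{a}{b}_q$ for a Gaussian binomial coefficient and $\Phi_j$ for the $j$th cyclotomic polynomial.

\begin{lemma}\label{lem:even}
Let $T$ be a simple group of Lie type over $\FF_q$, with $q$ even, other than $\PSL_d(q)$. Let $P$ be a proper parabolic subgroup whose index divides $n$. Then $T\ne\mathrm P\Omega_8^+(q)$, the conjugacy class of $P$ is invariant under $\Aut(T)$, and $|P:O^{2'}(P)|$ is prime to $n/|T:P|$.
\end{lemma}
\begin{proof}
The index of every maximal parabolic subgroup containing $P$ divides $n$. For the types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, ${}^3D_4$ and ${}^2E_6$, the order formulae show that every maximal parabolic subgroup has index divisible by $\Phi_3(q)\Phi_6(q)=q^4+q^2+1$, with one exception. The exception is the parabolic subgroup of type $E_6$ in $E_7$, whose index is divisible by $(q+1)^2$. So these types are excluded by (N3) and square-freeness. For ${}^2F_4(q)$, both indices are divisible by $(q^3+1)(q^6+1)$, contrary to (N2).

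A symplectic or orthogonal polar space of rank $\nu$ has
$$\binom{\nu}{k}_q\ \prod_{i=1}^k\,(q^{\nu+e-i}+1)$$
totally singular $k$-spaces, where $e=1,0,2$ for the symplectic, plus and minus types respectively. We may assume $\nu\ge2,4,3$ respectively. In plus type, the value $k=\nu-1$ does not give a maximal parabolic subgroup, and for $k=\nu$ the index is half of the displayed number. Each of the following cases contradicts (N2).
\begin{itemize}
\itemsep=0pt
\item If $k=\nu$, the index is divisible by $(q^j+1)(q^{2j}+1)$ for $j=1$ or $j=2$. The same holds when $k=1$ and $T=\mathrm P\Omega_8^+(q)$.
\item If $k<\nu$ in symplectic type, or $2\le k<\nu$ in minus type, the index is divisible by $(q^\nu+1)\Phi_\nu(q)$.
\item If $2\le k\le\nu-2$ in plus type, the index is divisible by $(q^{\nu-1}+1)\Phi_{\nu-1}(q)$.
\end{itemize}

So $T$ is ${}^2B_2(q)$ or $\PSU_d(q)$, or else $T$ is an orthogonal group other than $\mathrm P\Omega_8^+(q)$ and $P$ is the stabiliser of a singular point. In each case the class of $P$ is invariant under $\Aut(T)$. Also $|T:P|$ is divisible by $q^j+1$ for some $j\ge1$, so $\gcd(n,q-1)=1$ by (N2). In the Suzuki and orthogonal cases $|P:O^{2'}(P)|=q-1$. In the unitary case every prime divisor of $|P:O^{2'}(P)|$ divides $q^2-1$, and $q+1$ divides $|T:P|$. As $n$ is square-free, the last assertion follows.
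\end{proof}

\begin{lemma}\label{lem:psl2}
Let $q$ be odd, and let $K$ be a proper subgroup of $\PSL_2(q)$ of odd square-free index $m$. Then $\ell$ divides $m$. Moreover, either $q=\ell$, or $q=\ell^2$ and $m=\ell(\ell^2+1)/2$.
\end{lemma}
\begin{proof}
A Borel subgroup has even index $q+1$, so it does not contain $K$. By Lemma~\ref{lem:over} we get $\ell\mid m$, and so the Sylow $\ell$-subgroups of $K$ have order $q/\ell$. Suppose that $q>\ell$. By Dickson's list \cite[II.8.27]{Hup}, either $K$ is $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a subfield of order $q_0=q/\ell$, or $q=9$ and $K\cong A_5$. Hence $q=\ell^2$. Of these subgroups only $\PGL_2(\ell)$ has odd index.
\end{proof}

Let $P\le\SL_d(q)$ be the stabiliser of a flag whose successive quotients, called {\em sections}, have dimensions $d_1,\dots,d_k$. We write $Q$ for its unipotent radical and $L_i=\SL_{d_i}(q)$ for the corresponding subgroups of a Levi complement. Thus $O^{\ell'}(P)=QL_1\cdots L_k$. The index of $P$ is the Gaussian multinomial coefficient of $(d_1,\dots,d_k)$. It is divisible by the coefficient obtained by merging or deleting some of the $d_i$. For odd $q$, it has the same parity as the ordinary multinomial coefficient, so it is odd only if no power of $2$ occurs in the binary expansions of two of the $d_i$. In that case we say that the $d_i$ have {\em disjoint digits}.

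\begin{lemma}\label{lem:linear}
Let $q$ be odd, let $d\ge3$, and let $H$ be a proper subgroup of $\SL_d(q)$ whose index $m$ divides $n$. Then the $H$-invariant subspaces form a flag with at least two sections, whose dimensions $d_i$ have disjoint digits. The group $H$ contains $Q$ and every $L_i$ with $d_i\ne2$.

If $\ell\mid m$, then exactly one $d_i$ equals $2$, and $q\in\{\ell,\ell^2\}$. If $\ell\mid m$ and $q=\ell^2$, then all the other $d_i$ are at least $4$.
\end{lemma}
\begin{proof}
The image of $H$ in $\PSL_d(q)$ is proper, so $H$ is reducible by Lemma~\ref{lem:list}. Let $P$ be the stabiliser of a maximal $H$-invariant flag. Its index is odd, so the $d_i$ have disjoint digits. In particular, they are distinct.

Suppose that $Q\not\le H$. Then $|Q:Q\cap H|=\ell$, and $HQ$ has index prime to $\ell$. By Lemma~\ref{lem:over} and the maximality of the flag, $HQ$ contains $O^{\ell'}(P)$. Now $Q\cap H$ is normal in $HQ$, and $O^{\ell'}(P)$ acts trivially on the group $Q/(Q\cap H)$ of order $\ell$. But $Q/[Q,Q]$ is the direct sum of the spaces of linear maps between consecutive sections. It has no trivial quotient under $L_1\cdots L_k$, because no two sections both have dimension $1$. This contradiction shows that $Q\le H$. A $Q$-invariant subspace lies between two consecutive members of the flag, so the flag contains all $H$-invariant subspaces.

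Since $QL_i$ is normal in $P$, the index of $K_i=H\cap L_i$ in $L_i$ divides $m$. Suppose that $d_i\ge3$ and $K_i\ne L_i$. The previous paragraphs, applied to $K_i$, give $O_\ell(K_i)\ne1$. The fixed space of $O_\ell(K_i)$ on the $i$th section is then a nonzero proper $H$-invariant subspace of that section, a contradiction. So $K_i=L_i$ whenever $d_i\ne2$.

If $\ell\mid m$, then $H$ does not contain $O^{\ell'}(P)$, so some $d_i$ equals $2$ and $K_i\ne L_i$. Lemma~\ref{lem:psl2} gives $q\in\{\ell,\ell^2\}$. Let $q=\ell^2$. Then $\ell(\ell^2+1)/2$ divides $n$, so $\ell\ne3$ by (N2). A section of dimension $1$ would make $m$ divisible by $\binom31_q=\ell^4+\ell^2+1$, contrary to (N3). By disjointness of digits, the other sections have dimension at least $4$.
\end{proof}

\section{Main result}

We first prove Theorem~\ref{thm:central}, which will settle the case of order $p^2$ in Theorem~\ref{thm:main}.

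\begin{proof}[Proof of Theorem~\ref{thm:central}]
We may assume that $X$ has more than one vertex. Let $A$ be its adjacency matrix. The permutation module of $G$ over $\FF_2$ is semisimple, by Maschke's theorem. Hence its endomorphism algebra, which is spanned by the matrices of the orbitals, is semisimple. The reduction of $A$ lies in the centre of this algebra, which is a product of finite fields. So $A^{2^k}\equiv A\pmod2$ for some $k\ge1$.

Let $(\alpha,\beta)\in\Gamma$, and regard $\alpha$ and $\beta$ as permutation matrices. Then $\alpha A=A\beta$ and $\beta A=A\alpha$. So $\alpha$ commutes with $A^2$, and therefore with $A$ modulo $2$. Since $\alpha A$ and $A\alpha$ have entries in $\{0,1\}$, they are equal. Hence $A\alpha=A\beta$, and irreducibility gives $\alpha=\beta$. Lemma~\ref{lem:tau} shows that $X$ is stable.

If the permutation character is multiplicity-free, all orbital matrices commute. For the regular action of $G$, the orbital matrices represent the elements of $G$, and $A$ represents $\sum_{s\in S}s$. This sum is central when $S$ is a union of conjugacy classes.
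\end{proof}

Next we construct the unstable graphs. The first family consists of Praeger--Xu graphs \cite{PX}. The third belongs to the graphs studied by Maru\v si\v c and Scapellato \cite{MS}.

\begin{lemma}\label{lem:examples}
If an odd integer $N$ has a divisor of form (i), (ii) or (iii) in Theorem~\ref{thm:main}, then there is a connected irreducible unstable vertex-transitive graph of order $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tau}, instability amounts to the existence of $(\alpha,\beta)\in\Gamma$ with $\alpha\ne\beta$. Given one example, take several disjoint copies and add all edges between different copies. The result is connected, irreducible and vertex-transitive. It is unstable, since $(\alpha,\beta)$ may be applied to a single copy. So we may assume that $N$ itself has one of the three forms.

(i) On $\ZZ_r\times\ZZ_p\times\ZZ_p$, join $(i,a,b)$ to $(i+1,b,c)$ for all $i,a,b,c$. This graph is connected. It is irreducible, because $r$ is odd and the neighbours of $(i,a,b)$ are the vertices $(i+1,b,*)$ and $(i-1,*,a)$. Let $\alpha$ add $1$ to the third coordinate of the vertices $(0,*,*)$, and let $\beta$ add $1$ to the second coordinate of the vertices $(1,*,*)$, with all other vertices fixed. Then $(\alpha,\beta)\in\Gamma$. The automorphisms $\alpha\beta$ and $(i,a,b)\mapsto(i+1,a,b)$ generate a transitive group.

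(ii) Let $h\in\ZZ_p^*$ have order $r$. On $\ZZ_r\times\ZZ_p$, join $(i,x)$ to $(j,y)$ if $y-x=\pm h^{(i+j)/2}$, where the exponent is computed in $\ZZ_r$. The automorphisms $(i,x)\mapsto(i,x+1)$ and $(i,x)\mapsto(i+1,hx)$ generate a transitive group. Each set $\{i\}\times\ZZ_p$ induces a cycle, and any two such sets are joined by an edge, so the graph is connected. The two neighbours $(0,x\pm h^{i/2})$ of $(i,x)$ determine $x$. They also determine $i$, as $-1\notin\langle h\rangle$. So the graph is irreducible. Take $\alpha(i,x)=(i+1,x)$ and $\beta(i,x)=(i-1,x)$.

(iii) Let $F=\FF_{2^k}$ and let $K$ be the subgroup of index $r$ in $F^*$. The vertices are the $(2^k+1)r$ orbits $Kv$ of nonzero vectors $v\in F^2$. Join $Kv$ to $Kw$ if $\det(v,w)\in K$. This relation is symmetric in characteristic $2$, and $\SL_2(F)$ acts transitively on the resulting graph. If $v,v'$ are independent, then $w$ can be chosen with $\det(v,w)=1$ and with $\det(v',w)$ equal to either $0$ or $1$. If $v'=cv$ with $c\in F^*\setminus K$, then $Kv$ and $Kv'$ have disjoint neighbourhoods. Hence the graph is connected and irreducible. For such a $c$, take $\alpha(Kv)=Kcv$ and $\beta(Kv)=Kc^{-1}v$. These differ because $r$ is odd.
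\end{proof}

For the converse we need four lemmas about a nonabelian simple group $T$. Recall that $n$ is admissible.

\begin{lemma}\label{lem:coprime}
The group $T$ does not have two proper subgroups whose indices are coprime divisors of $n$.
\end{lemma}
\begin{proof}
Otherwise there are maximal subgroups $M_1,M_2$ with this property, and $T=M_1M_2$. We go through Lemma~\ref{lem:list}. If $T$ is sporadic, the two indices are equal. If $T=\PSL_2(q)$ with $q$ odd, both are divisible by $\ell$. For the other groups of Lie type, $M_1$ and $M_2$ are parabolic. Then $T\ne M_1M_2$ by the Bruhat decomposition, since an irreducible Weyl group is not a product of two proper standard parabolic subgroups.

Let $T=A_c$. If both $M_i$ stabilise partitions, then both indices are divisible by a prime in the interval $(c/2,c]$. So we may assume that $M_1$ stabilises a subset of size $k<c/2$. Then $M_2$ is transitive on $k$-subsets. Hence $M_2$ is transitive on points, so it stabilises a partition into $b$ parts of size $a$. Being imprimitive, it can be transitive on $k$-subsets only for $k=1$. Its index $\prod_{j=2}^b\binom{ja-1}{a-1}$ is odd, and $\binom{2a-1}{a-1}$ is odd only when $a$ is a power of $2$. But then $|T:M_1|=c=ab$ is even, a contradiction.
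\end{proof}

\begin{lemma}\label{lem:involution}
Let $H<T$ be a proper subgroup of index dividing $n$, and let $\sigma\in\Aut(T)$ be an involution. Then the conjugacy class $H^T$ is not an orbit of any subgroup $C$ of $C_{\Aut(T)}(\sigma)$.
\end{lemma}
\begin{proof}
Suppose that it is. The group $TC\le\Aut(T)$ acts on $H^T$. Passing to a system of maximal blocks, we get a primitive action of $TC$ of degree $m>1$ dividing $n$, in which both $T$ and $C$ are transitive. Let $M$ be a point stabiliser in $T$. Then $M$ has $m$ conjugates, and $C$ permutes them transitively. If $\sigma$ preserved $M^T$, it would normalise every member of $M^T$, and then so would $[T,\sigma]=T$. Hence $\sigma$ does not preserve $M^T$.

This rules out case (a) of Lemma~\ref{lem:list}. It also rules out case (b), since $M_{11}$, $M_{23}$ and $J_1$ have no outer automorphisms, and $M_{22}$ has only one class of subgroups of index $77$. By Lemma~\ref{lem:even}, we are left with $T=\PSL_d(q)$.

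Suppose that $M$ is parabolic. Then $d\ge3$ and $\sigma$ acts on subspaces as a polarity $W\mapsto W^\perp$, defined by a nondegenerate reflexive form. The type of $M$ is not self-dual, so $C$ preserves dimensions. If $k$ is the dimension of a proper nonzero subspace fixed by $M$, then $C$ is transitive on $k$-subspaces. Hence $\dim(W\cap W^\perp)$ is the same for all $k$-subspaces $W$.

If the form is not alternating, it has an orthogonal basis and a nonzero isotropic vector, so there are both nondegenerate and degenerate $k$-subspaces. If it is alternating and $2\le k\le d-2$, then some $k$-subspaces have radical of dimension at most $1$, and others have radical of dimension at least $2$. So the form is alternating, $d\ge4$ is even, and $k\in\{1,d-1\}$. Therefore $n$ is divisible by
$$\frac{q^d-1}{q-1}=(q^{d/2}+1)\cdot\frac{q^{d/2}-1}{q-1}.$$
This number is even if $q$ is odd, and it contradicts (N2) if $q$ is even.

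It remains to consider $d=2$ with $q$ odd. By Lemma~\ref{lem:psl2}, $q\in\{\ell,\ell^2\}$ and $\ell$ divides $m$, hence $|C|$. So $\sigma$ centralises an element of order $\ell$ in $T$, which no involution of $\PGL_2(q)$ does. Thus $q=\ell^2$ and $\sigma$ is conjugate to the field automorphism. Its centraliser in $\Aut(T)$ has order $2\ell(\ell^2-1)$, which is not divisible by $m=\ell(\ell^2+1)/2$. This is a contradiction.
\end{proof}

In the next lemma, $\Aut(T)\times\Aut(\ZZ_p)$ acts in the natural way on pairs $(H,\lambda)$, where $H\le T$ and $\lambda\colon H\to\ZZ_p$ is a homomorphism.

\begin{lemma}\label{lem:character}
Let $p$ be a prime divisor of $n$, let $H\le T$ have index $m$ dividing $n/p$, and let $\lambda\colon H\to\ZZ_p$ be a nonzero homomorphism. Suppose that $(H,\lambda)$ and $(H',\lambda')$ lie in one orbit of a subgroup of $\Aut(T)\times\Aut(\ZZ_p)$, and that the length of this orbit divides $n$. Then $\lambda+\lambda'$ does not vanish on $H\cap H'$.
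\end{lemma}
\begin{proof}
The subgroup $H$ is proper, and $\ker\lambda$ contains a Sylow $2$-subgroup $S$ of $T$. By the Frattini argument, $p$ divides $|N_H(S):S|$. So Lemma~\ref{lem:sylow} rules out case (a) of Lemma~\ref{lem:list} and the Mathieu groups. If $T=J_1$, then $H\le\ZZ_2\times A_5$. The inclusion is proper because $\lambda\ne0$, so $55$ divides $m$, contrary to (N1).

If $T=\PSL_2(q)$ with $q$ odd, then Lemmas~\ref{lem:sylow} and~\ref{lem:psl2} give $q=\ell\equiv\pm3\pmod8$, $p=3$ and $H\ge N_T(S)\cong A_4$. By Dickson's list, $H\cong A_4$, so $pm=\ell(\ell^2-1)/8$ divides $n$. By (N1), $\ell-1$ is a power of $2$. Hence $\ell=5$ and $15\mid n$, which is impossible.

In characteristic $2$, Lemma~\ref{lem:over} shows that $p$ divides $|P:O^{2'}(P)|$, where $P=N_T(H)$. So $T$ is linear by Lemma~\ref{lem:even}.

We are left with $T=\PSL_d(q)$, where $q$ is even or $d\ge3$. In both cases $p\mid q-1$, by the previous paragraph and Lemma~\ref{lem:sylow}(c). We lift $H,H',\lambda,\lambda'$ to $\SL_d(q)$. By Lemmas~\ref{lem:over} and~\ref{lem:linear}, the $H$-invariant subspaces form a flag. Let $P$ be its stabiliser. There are two possibilities.
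\begin{enumerate}[(I)]
\itemsep=0pt
\item $\ell\nmid m$. Put $D=O^{\ell'}(P)$ and $P_0=P$.
\item $\ell\mid m$. Then $q\ne\ell$ by (N1). So $q=\ell^2$, one section has dimension $2$, and the others have dimension at least $4$. Put $D=Q\prod_{d_i\ne2}L_i$, and let $P_0$ consist of the elements of $P$ that act as scalars on the $2$-dimensional section.
\end{enumerate}
In both cases $D\le H$, the group $P_0$ is normal in $P$, and $P_0/D$ is abelian. Since $|P_0:H\cap P_0|$ divides $m$, it follows that $H$ contains every $p$-element of $P_0$.

The homomorphism $\lambda$ vanishes on $D$, which is generated by $\ell$-elements. In case (II) it also vanishes on $H\cap L_i$ for $d_i=2$. Indeed, $q\equiv1\pmod 8$, so this group contains a self-normalising Sylow $2$-subgroup of $L_i$ and has no nontrivial quotient of odd order. Thus $\lambda$ vanishes on $H\cap O^{\ell'}(P)$. As $P/O^{\ell'}(P)$ is abelian and $p\nmid m$, it extends uniquely to a homomorphism $P/O^{\ell'}(P)\to\ZZ_p$. Fix a surjective homomorphism $\theta\colon\FF_q^*\to\ZZ_p$. Then
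$$\lambda(x)=\sum_i c_i\,\theta(\det\nolimits_i x),$$
where $\det_i$ is the determinant on the $i$th section. The $c_i\in\ZZ_p$ are not all equal, and they are unique up to adding a common constant.

Consider the sequence of pairs $(d_i,c_i)$, taken up to this constant. The group $\PGL_d(q)$ leaves it unchanged. Field automorphisms and $\Aut(\ZZ_p)$ multiply all $c_i$ by a scalar, and the duality reverses the sequence and negates the $c_i$. So $\Aut(T)\times\Aut(\ZZ_p)$ acts on such sequences through a group of order dividing $2(p-1)$, which is prime to $n$. By the hypothesis on the orbit, $(H',\lambda')$ has the same sequence as $(H,\lambda)$.

Suppose now that $\lambda+\lambda'$ vanishes on $H\cap H'$. Choose a basis, indexed by $1,\dots,d$, that is adapted to both flags. Put $c(j)=c_i$ if the $j$th basis vector belongs to the $i$th section of the flag of $H$, and define $c'(j)$ in the same way for $H'$. In case (I) let $I=\emptyset$. In case (II) let $I$ be the set of indices that belong to the $2$-dimensional section of either flag; then $|I|\le4<d$. Choose a $p$-element $\xi\in\FF_q^*$ with $\theta(\xi)=1$. Every diagonal matrix of determinant $1$ whose entries are powers of $\xi$, and are constant on $I$, lies in $H\cap H'$. Using the matrices with entries $\xi$ and $\xi^{-1}$ in two positions outside $I$, we see that $c+c'$ is constant outside $I$. As $p$ is odd, we may shift the $c_i$ so that
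\begin{equation}\label{eq:opposite}
c'(j)=-c(j)\qquad\text{for all }j\notin I.
\end{equation}
For $a\in\ZZ_p$, let $\mu(a)$ be the sum of the $d_i$ with $c_i=a$, where in case (II) the $2$-dimensional section is omitted.

In case (I), equation \eqref{eq:opposite} gives $\mu(a)=\mu(-a)$ for all $a$. Choose $a\ne0$ with $s=\mu(a)>0$. Then $m$ is divisible by $\binom{2s}{s}_q=(q^s+1)\binom{2s-1}{s-1}_q$. So $q$ is even. Since $p$ divides both $n$ and $q^s-1$, this contradicts (N2).

In case (II), let $a\ne0$. At least $\mu(a)-2$ indices $j\notin I$ have $c(j)=a$, so \eqref{eq:opposite} gives $\mu(a)-2\le\mu(-a)$. The numbers $\mu(a)$ and $\mu(-a)$ have disjoint digits, neither contains the digit $2^1$, and each is $0$ or at least $4$. If $\mu(a)>\mu(-a)$ and $2^h$ is the leading digit of $\mu(a)$, then $\mu(-a)\le2^h-3$, a contradiction. By symmetry $\mu(a)=\mu(-a)$, and so both are $0$. Thus $c_i=0$ whenever $d_i\ne2$. Finally, evaluate $\lambda+\lambda'$ on the diagonal matrix with entries $\xi$ on $I$, one entry $\xi^{-|I|}$ outside $I$, and entries $1$ elsewhere. With \eqref{eq:opposite} this gives
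$$0=\sum_j\bigl(c(j)+c'(j)\bigr)=2\sum_i d_ic_i .$$
So the remaining $c_i$ is also $0$, contrary to $\lambda\ne0$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $p$ be a prime divisor of $n$, and let $H,H'$ be proper subgroups of $T$ of the same index $m$, where $m$ divides $n/p$. Let $\sigma$ be a $p$-element of $\Aut(T)$ that preserves the conjugacy classes of $H$ and $H'$. Then the pair $(H^\sigma,H'^\sigma)$ is conjugate to $(H,H')$ in $T$.
\end{lemma}
\begin{proof}
We may assume that $p$ divides $|\Out(T)|$. Then $T$ is of Lie type, as in case (c) or (d) of Lemma~\ref{lem:list}.

Suppose that $\ell\nmid m$. By Lemma~\ref{lem:over}, the normalisers $P$ and $P'$ of $H$ and $H'$ are parabolic. Taking normalisers is injective on each of the classes $H^T$ and $H'^T$, so it suffices to treat the pair $(P,P')$. Since $\sigma$ has odd order and $T\ne\mathrm P\Omega_8^+(q)$ by Lemma~\ref{lem:even}, $\sigma$ is a product of inner, diagonal and field automorphisms. By the Bruhat decomposition, $(P,P')$ is conjugate to a pair $(P_J,P_K^w)$, where $P_J$ and $P_K$ are standard and $w$ lies in the Weyl group. Diagonal and field automorphisms fix such a pair.

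Suppose that $\ell\mid m$. Then $T=\PSL_d(q)$ with $q\in\{\ell,\ell^2\}$, by Lemmas~\ref{lem:psl2} and~\ref{lem:linear}. So $\sigma\in\PGL_d(q)$ and $p$ divides $\gcd(d,q-1)$. Hence $d\ge3$, and $q=\ell^2$ by (N1). Lift $H$ and $H'$ to $\SL_d(q)$, and choose a basis adapted to their two flags. By Lemma~\ref{lem:linear} we have $d\ge6$, so some basis vector belongs to neither of the two $2$-dimensional sections. Up to an inner automorphism, $\sigma$ is induced by a matrix $x$ that rescales this vector and fixes the other basis vectors. A commutator of $x$ with an element of $H$ acts trivially on the $2$-dimensional section of the flag of $H$, and has determinant $1$ on the other sections. It therefore lies in $H$, by Lemma~\ref{lem:linear}. So $x$ normalises $H$, and likewise $H'$.
\end{proof}

We now turn to permutation groups. A {\em component} of a group is a quasisimple subnormal subgroup $L$, and we call $L/Z(L)$ its {\em type}. Distinct components commute. The generalised Fitting subgroup $F^*$ is generated by the Fitting subgroup and the components, and it contains its own centraliser \cite[Section~31]{Asch}.

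\begin{lemma}\label{lem:components}
Let $G$ be a transitive group of degree dividing $n$, and let $x$ be a point. If a component $L$ moves $x$, then $N_L(L_x)/Z(L)$ is a proper subgroup of $L/Z(L)$ of index dividing $n$. No two components of the same type both move $x$.
\end{lemma}
\begin{proof}
The index $|L:L_x|$ divides $n$. A proper normal subgroup of $L$ is central and has even index, so $L_x$ is not normal in $L$. This proves the first assertion.

Suppose that distinct components $L$ and $L'$ move $x$. The stabiliser of $x$ in $LL'$ lies in $N_L(L_x)N_{L'}(L'_x)$, whose index in $LL'$ is the product of $|L:N_L(L_x)|$ and $|L':N_{L'}(L'_x)|$. As $LL'$ is subnormal, this product divides $n$. So the two indices are coprime, and Lemma~\ref{lem:coprime} shows that $L$ and $L'$ have different types.
\end{proof}

Let $Z$ be a semiregular permutation group of prime order $p$, and let $C,C'$ be two of its orbits, possibly equal. A {\em reversal} from $C$ to $C'$ is a bijection $\pi\colon C\to C'$ with $\pi(zx)=z^{-1}\pi(x)$ for all $z\in Z$ and $x\in C$. There are $p$ reversals, and their graphs partition $C\times C'$. A group that normalises $Z$ and stabilises $C$ and $C'$ permutes the reversals as a subgroup of $\AGL_1(p)$. Hence it either permutes them transitively or fixes one of them. The following lemma is the key step.

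\begin{lemma}\label{lem:reversal}
Let $G$ be a transitive permutation group on a set $\Omega$ whose size divides $n$. Suppose that $G$ normalises a semiregular group $Z$ of prime order $p$. Then for all $Z$-orbits $C$ and $C'$, the group $Y=G_C\cap G_{C'}$ is transitive on the reversals from $C$ to $C'$.
\end{lemma}
\begin{proof}
Take a counterexample with $|\Omega|$ minimal, so that $Y$ fixes a reversal $\pi$. Let $\Sigma$ be the set of $Z$-orbits; its size divides $n/p$. Let $M$ be a minimal normal subgroup of $G$. It is either perfect or an $r$-group for a prime $r\mid n$, so it centralises $Z$ by (N1). Hence for each $E\in\Sigma$, the stabiliser $M_E$ acts on $E$ through a homomorphism $\lambda_E\colon M_E\to Z$. Identify $Z$ with $\ZZ_p$. Since $Y$ fixes $\pi$,
\begin{equation}\label{eq:sum}
\lambda_C+\lambda_{C'}=0\quad\text{on }M_C\cap M_{C'}.
\end{equation}
If $M$ is nonabelian, then by Lemma~\ref{lem:components} each $M$-orbit on $\Omega$ is an orbit of one simple factor of $M$, and is fixed pointwise by the other factors.

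\smallskip
{\em Case 1: $\lambda_C\ne0$.} Suppose that $M$ is abelian. Then it is a $p$-group, so it acts trivially on $\Sigma$. The homomorphisms $\lambda_E$ form a $G$-orbit of odd length in $\mathrm{Hom}(M,Z)$. By \eqref{eq:sum}, this orbit contains both $\lambda_C$ and $-\lambda_C$, so it is closed under negation. Negation has no fixed point on it, a contradiction.

So $M$ is nonabelian. Let $T$ be the simple factor that moves the points of $C$. Then $\lambda_C$ is nonzero on $T_C$, and \eqref{eq:sum} shows that $T$ also moves the points of $C'$. The members of $\Sigma$ whose points are moved by $T$ form a block for $G$, on which $N_G(T)$ is transitive. Therefore $(T_C,\lambda_C)$ and $(T_{C'},\lambda_{C'})$ lie in one orbit of $N_G(T)$, of length dividing $n$. Now \eqref{eq:sum} contradicts Lemma~\ref{lem:character}.

\smallskip
{\em Case 2: $\lambda_C=0$.} Then every $\lambda_E$ is zero, so each $M$-orbit meets each $Z$-orbit in at most one point. Hence $Z$ acts semiregularly on the set $\overline\Omega$ of $M$-orbits, and $\pi$ induces a reversal $\overline\pi$ between the images of $C$ and $C'$. Let $\Delta$ and $\Delta'$ be the $M$-orbits on $\Sigma$ that contain $C$ and $C'$. The joint stabiliser of the images of $C$ and $C'$ is $\overline Y=G_\Delta\cap G_{\Delta'}$, and its subgroup $YM$ fixes $\overline\pi$. We show that $p\nmid|\overline Y:YM|$. Then $\overline Y$ is not transitive on the $p$ reversals, contrary to the minimality of $|\Omega|$.

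Let $\mathcal O$ be the set of $M$-orbits on $\Delta\times\Delta'$. The group $YM$ is the stabiliser in $\overline Y$ of a member of $\mathcal O$. So it is enough to show that every $p$-element $y\in\overline Y$ acts trivially on $\mathcal O$.

If $M$ is abelian, then $\Delta$ and $\Delta'$ have the same prime size $r\ne p$. The group $\overline Y$ acts on each of them as a subgroup of $\AGL_1(r)$, whose order is prime to $p$ by (N1). So $y$ fixes both sets pointwise.

Let $M$ be nonabelian. If different simple factors act on $\Delta$ and $\Delta'$, then $|\mathcal O|=1$. Otherwise one factor $T$ is transitive on both sets, and $y$ normalises $T$. Put $H=T_C$ and $H'=T_{C'}$. Let $Z_1\cong N_T(H)/H$ and $Z_2\cong N_T(H')/H'$ be the centralisers of $T$ in the symmetric groups on $\Delta$ and $\Delta'$. Their orders divide $n/p$, so $y$ centralises both by (N1). The orbits of $Z_1\times Z_2$ on $\mathcal O$ correspond to the $T$-orbits on $H^T\times H'^T$, and $y$ preserves each of these by Lemma~\ref{lem:pairs}. Every orbit of $Z_1\times Z_2$ has size prime to $p$, so it contains a fixed point of $y$. Since $y$ commutes with $Z_1\times Z_2$, it fixes the whole orbit. This completes the proof.
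\end{proof}

We can now prove the main theorem.

\begin{restated}
Let $n$ be an odd positive integer. Every connected irreducible vertex-transitive graph of order $n$ is stable if and only if $n$ has no divisor of the form $p^2r$, or $pr$ with $r\mid p-1$, or $(2^k+1)r$ with $k\ge2$ and $r\mid2^k-1$, where $p$ and $r$ are primes.
\end{restated}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:examples}. Assume that it holds, and let $X$ be a connected irreducible vertex-transitive graph of order $n>1$. Then $n$ is either the square of a prime or admissible. In the first case $X$ is a Cayley graph by \cite{Mar}, on a group that is necessarily abelian, and Theorem~\ref{thm:central} applies. So let $n$ be admissible.

The group $\Gamma$ is faithful on $V_0$ and on $V_1$. Its subgroup $A=\Aut(X)$ is transitive on each of them and commutes with $\tau$. We show that $\tau$ centralises $F^*(\Gamma)$.

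\smallskip
{\em Step 1: $\tau$ centralises every component of $\Gamma$.} Let $L$ be a component, and let $\mathcal L$ be the set of components of the same type. Each member of $\mathcal L$ moves a point of $V_0$. By Lemma~\ref{lem:components}, each point of $V_0$ is moved by exactly one member. So $A$ is transitive on $\mathcal L$, and $|\mathcal L|$ is odd. Hence $\tau$ normalises $L$.

Let $\Delta\subseteq V_0$ be a nontrivial orbit of $L$. It is an orbit of the normal subgroup generated by $\mathcal L$, so it is a block. Thus $A_\Delta$ is transitive on $\Delta$, and it normalises $L$. It follows that the conjugacy class $\{N_L(L_x)/Z(L):x\in\Delta\}$ of subgroups of $L/Z(L)$ is an orbit of $A_\Delta$. By Lemmas~\ref{lem:components} and~\ref{lem:involution}, $\tau$ acts trivially on $L/Z(L)$. Since $L$ is perfect, $\tau$ centralises $L$.

\smallskip
{\em Step 2: $\tau$ centralises $O=O_p(\Gamma)$ for every prime $p$.} Assume that $O\ne1$. Then $p\mid n$ and all orbits of $O$ have length $p$. So $O$ is elementary abelian, and each point stabiliser $O_x$ has index $p$.

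Fix $u\in V_0$, and let $C$ be its $O$-orbit. As $X$ is irreducible, some $v\in V_1$ is adjacent to some, but not all, of the points of $C$. Then $O_v$ is not transitive on $C$, and so $O_v=O_u$. Consequently the two $\Gamma$-orbits $\{O_x:x\in V_0\}$ and $\{O_x:x\in V_1\}$ coincide. This set has odd size, is invariant under $\tau$, and is permuted transitively by $A$. Hence $\tau$ normalises every $O_x$. It acts on $O/O_x$ as a scalar $\pm1$, and the sign does not depend on $x\in V_0$, by the transitivity of $A$. The groups $O_x$ with $x\in V_0$ intersect trivially, so $\tau$ either centralises or inverts $O$.

Suppose that $\tau$ inverts $O$. The set $\Omega=\{x\in V_0:O_x=O_u\}$ is a block for $\Gamma$, and it contains $\tau v$. Let $G$ be the transitive group induced on $\Omega$ by $A_\Omega$. It normalises the semiregular group $Z=O/O_u$ of order $p$. Let $C'$ be the $Z$-orbit of $\tau v$, and put
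$$R=\{(x,x')\in C\times C' : x\text{ is adjacent to }\tau x'\text{ in }B(X)\}.$$
By the choice of $v$, this is a nonempty proper subset of $C\times C'$. Since $z\tau=\tau z^{-1}$ for $z\in O$, the set $R$ is invariant under $(x,x')\mapsto(zx,z^{-1}x')$. So it is a union of graphs of reversals. It is also invariant under $G_C\cap G_{C'}$, because $A$ commutes with $\tau$. This contradicts Lemma~\ref{lem:reversal}. Hence $\tau$ centralises $O$.

\smallskip
By Steps 1 and 2, $\tau$ centralises $F^*(\Gamma)$, and so do all its conjugates under $\Gamma$. Let $g\in\Gamma$ and $h=g^{-1}\tau g\tau\in\Gamma$. Then $h$ centralises $F^*(\Gamma)$, so it lies in the centre of $F^*(\Gamma)$. This centre has odd order, as $O_2(\Gamma)=1$. Now $\tau$ both centralises and inverts $h$, so $h=1$. Therefore $\tau$ centralises $\Gamma$, and $X$ is stable by Lemma~\ref{lem:tau}.
\end{proof}

Theorem~\ref{thm:main} determines the odd orders at which connected irreducible unstable vertex-transitive graphs exist, but it does not describe those graphs. We end with a natural next case.

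\begin{problem}
Classify the connected irreducible unstable vertex-transitive graphs of odd square-free order.
\end{problem}

\end{document}
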